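\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbf M}
\newcommand{\Wa}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\T}{^{\rm T}}
\newcommand{\op}{{\rm op}}
\newcommand{\Rem}{\operatorname{Rem}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Sharp multivariate approximations]{Sharp multivariate approximations in Wasserstein distance by Stein's method and entropy dissipation}
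\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang, Shao and Xu bounded the Wasserstein-1 distance between a random vector $W$ and the invariant measure of a Langevin diffusion by means of a second vector $W'$ with the same law. Their bound involves the third moment of $W'-W$ and a logarithmic factor. We show that the logarithm can be dropped for exchangeable pairs, and that without exchangeability it is necessary in every dimension $d\ge2$. With a fourth moment it can be dropped for all pairs. Our main theorem is a fourth-moment bound in the stronger Wasserstein-2 distance, for any log-Sobolev target with a Lipschitz score. It needs no exchangeability, contains no logarithm and no dimensional factor, and is attained up to a constant. We apply it to the Langevin algorithm with non-Gaussian noise.

\medskip
\noindent{\bf AMS subject classification:} 60F05, 60H07, 49Q22.

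\noindent{\bf Keywords and phrases:} Exchangeable pairs, Langevin algorithm, log-Sobolev inequality, Stein's method, Wasserstein distance.
\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be a random vector in $\R^d$ with law $\nu$, and let $\mu$ be the invariant measure of
\begin{equation}\label{sde}
dX_t=g(X_t)\,dt+\sqrt2\,dB_t .
\end{equation}
The leading example is $g=-\nabla U$, for which $\mu$ has a density $Ke^{-U}$. We seek upper bounds for
\[
\Wa_p(\nu,\mu)=\inf\{(\E|X-Y|^p)^{1/p}:X\sim\nu,\ Y\sim\mu\},\qquad p=1,2.
\]

We use Stein's pair approach \cite{St86}. Suppose that $W'$ has the same law as $W$, put $\delta=W'-W$, and for some $\lambda>0$ define $R_1,R_2$ by
\begin{equation}\label{pair}
\E[\delta|W]=\lambda(g(W)+R_1),\qquad \E[\delta\delta\T|W]=2\lambda(I_d+R_2).
\end{equation}
One stationary step of any Markov chain gives such a pair, and the pair is exchangeable when the chain is reversible. In dimension one, the size of the jumps enters Stein's bound through $\lambda^{-1}\E|\delta|^3$, and R\"ollin \cite{Ro08} showed that equality in law can replace exchangeability in such bounds. For smooth, strongly monotone drifts on $\R^d$, Fang, Shao and Xu \cite{FSX} obtained
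\begin{equation}\label{fsx}
\Wa_1(\nu,\mu)\le C\big\{\lambda^{-1}\E[|\delta|^3(|\log|\delta||\vee1)]+\E|R_1|+\sqrt d\,\E\|R_2\|_{\rm HS}\big\}.
\end{equation}

Later bounds without the logarithm use more structure. For Gaussian targets and exchangeable pairs, Fang and Koike \cite{FK22,FK23}, building in part on Bonis \cite{Bo20}, proved fourth-moment bounds in $\Wa_1$ and $\Wa_p$ that carry a factor $d^{1/4}$. For sums of independent vectors, Fang, Su, Wang and Wang \cite{FSWW} recently removed this factor and reached the optimal $\Wa_2$ bound. They also report that Rai\v c can remove the logarithm from his third-moment bound for such sums. For non-Gaussian targets and non-reversible chains, the closest result is the $\Wa_2$ bound of Bonis \cite{Bo22}. It allows a general diffusion coefficient, but it has a logarithm in the third-order term, its constant depends on $d$, and it needs smooth coefficients and jumps with Gaussian-type tails.

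Our main result, Theorem \ref{t:W2}, is the bound
\[
\Wa_2(\nu,\mu)\le C\big\{(\lambda^{-1}\E|\delta|^4)^{1/2}+(\E|R_1|^2)^{1/2}+(\E\|R_2\|_{\rm HS}^2)^{1/2}\big\}
\]
for every pair with equal laws. Here $g=-\nabla U$, and $C$ depends only on the Lipschitz constant of $g$ and the log-Sobolev constant of $\mu$. We also settle the role of the logarithm in \eqref{fsx}. It can be removed for exchangeable pairs (Theorem \ref{t:W1}), whereas for general pairs \eqref{fsx} is attained, logarithm included, as soon as $d\ge2$ (Theorem \ref{t:ex}).

The proof of Theorem \ref{t:W2} runs $\nu$ and $\mu$ along simultaneous heat flows, as in \cite{CCSW}, and uses a Hermite expansion, as in \cite{Bo20}. For Gaussian targets, the use of the martingale property of the score to bound $\Wa_2$ is due to \cite{EMZ,FSWW}, and our Bessel-type tensor bounds follow \cite{FSWW}. Two new steps make up for the lack of exchangeability. We test the pair against an optimal transport potential, whose one-sided Hessian bound controls the long jumps. We also prove a square-function estimate for the third-order term, which is the term that produces the logarithm.

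Section 2 states the results, and Section 3 deduces the upper bounds from two estimates. Section 4 treats the Langevin algorithm. The first estimate is proved in Sections 5 and 6, and the second in Section 7. The lower bounds are in Appendix A.

\section{Notation, assumptions and the main results}

\subsection{Notation}
For a vector, matrix or tensor $T$, we write $|T|$ for the Euclidean (Hilbert--Schmidt) norm and $\la\cdot,\cdot\ra$ for the inner product. We let $\|T\|_\op$ be the supremum of $|T[v_1,\dots,v_k]|$ over unit vectors, and $Tv$ the contraction of the last index with $v$. For random $T$, $\|T\|_2=(\E|T|^2)^{1/2}$. The order $\preceq$ is that of symmetric matrices, and $\nabla g$ is the Jacobian matrix. For probability measures,
\[
\cH(\pi|\mu)=\int\log\frac{d\pi}{d\mu}\,d\pi,\qquad \cI(\pi|\mu)=\int\Big|\nabla\log\frac{d\pi}{d\mu}\Big|^2d\pi .
\]
The letters $c,C$ denote positive absolute constants. The constant $C_\theta$ depends only on $\theta_0,\dots,\theta_3$ below, and $C_g$ may depend on $g$ and $d$. Throughout, $W$ and $W'$ have law $\nu$, \eqref{pair} holds, and
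\[
\beta=(\lambda^{-1}\E|\delta|^4)^{1/2},\qquad \Rem_f(x,z)=f(x+z)-f(x)-\la\nabla f(x),z\ra-\tfrac12\nabla^2f(x)[z,z].
\]

\subsection{Assumptions}
\begin{assumption}\label{a:1}
The measure $\mu$ has density $Ke^{-U}$, the drift $g=-\nabla U$ is $L$-Lipschitz, and $\cH(\pi|\mu)\le\cI(\pi|\mu)/(2\alpha)$ for some $\alpha>0$ and all $\pi$. We put $\kappa=1+L/\alpha$.
\end{assumption}

The log-Sobolev inequality holds when $U$ is $\alpha$-strongly convex, but convexity is not required. The second assumption allows drifts that are not gradients or that grow superlinearly.

\begin{assumption}\label{a:2}
We have $g\in C^1$ and $\la v,\nabla g(x)v\ra\le-m(x)|v|^2$ for all $x,v$, where $m(x)=\theta_0(1+\theta_1|x|^{\theta_2})$, $\theta_0>0$ and $\theta_1,\theta_2\ge0$. Moreover, one of the following holds for all $x$:
\begin{itemize}
\item[(a)] $\|\nabla g(x)\|_\op\le\theta_3$;
\item[(b)] $g\in C^3$ and $\|\nabla^2g(x)\|_\op+\|\nabla^3g(x)\|_\op\le\theta_3m(x)$.
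\end{itemize}
We put $N(R)=|R|$ in case (a). In case (b), $N(R)$ is the sum of the singular values of $R$.
\end{assumption}

Case (a) asks for one derivative fewer than Assumption 2.1 in the arXiv version of \cite{FSX}, and case (b) for one more. Both examples given there satisfy (b). In either case $N(R)\le\sqrt d\,|R|$ and $N(\sum_i v_iw_i\T)\le\sum_i|v_i||w_i|$, so $N(R_2)$ is bounded by both forms of the $R_2$ term in \cite{FSX}.

\subsection{Main results}
\begin{theorem}\label{t:W2}
Let Assumption \ref{a:1} hold and let $\E|W|^2<\infty$. Then
\begin{equation}\label{main}
\Wa_2(\nu,\mu)\le C\kappa\big\{(\lambda^{-1}\E|\delta|^4)^{1/2}+L^{-1}\|R_1\|_2+L^{-1/2}\|R_2\|_2\big\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{t:W1}
Let Assumption \ref{a:2} hold, let $\E|W|<\infty$, and put $R=\E|R_1|+\E N(R_2)$. If $(W,W')$ is exchangeable, then
\begin{equation}\label{exch}
\Wa_1(\nu,\mu)\le C_\theta\{\lambda^{-1}\E|\delta|^3+R\}.
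\end{equation}
Without exchangeability, we have both
\begin{align}
\Wa_1(\nu,\mu)&\le C_\theta\big\{\lambda^{-1}\E[|\delta|^3(1+\log_+(1/|\delta|))]+R\big\},\label{withlog}\\
\Wa_1(\nu,\mu)&\le C_g\big\{(\lambda^{-1}\E|\delta|^4)^{1/2}+R\big\}.\label{four}
\end{align}
\end{theorem}

\begin{theorem}\label{t:ex}
Let $g(x)=-x$, so that $\mu=N(0,I_d)$.
\begin{itemize}
\item[(i)] For every $d\ge1$ there are exchangeable pairs with $R_1=R_2=0$, with $\beta>0$ arbitrarily small, and with $\Wa_2(\nu,\mu)\ge c\beta$.
\item[(ii)] For every $d\ge2$ and $\epsilon_0>0$ there is a pair with $R_1=R_2=0$, $|\delta|\le\epsilon_0$ and
\[
\Wa_1(\nu,\mu)\ge c\,\lambda^{-1}\E[|\delta|^3|\log|\delta||]>0 .
\]
Hence \eqref{exch} is false without exchangeability, even with a constant depending on $d$.
\end{itemize}
\end{theorem}

\begin{remark}
For Gaussian targets and exchangeable pairs, the jump term in the $\Wa_2$ bound of \cite{FK23} is $d^{1/4}\|\lambda^{-1}\E[|\delta|^2\delta\delta\T|W]\|_2^{1/2}$. This is never smaller than $\beta$, because $\tr A\le\sqrt d\,|A|$. If $W=\sum_i\xi_i$ has independent centered summands and covariance $I_d$, resampling one summand gives $R_1=0$ and $\beta^2+\|R_2\|_2^2\le C\sum_i\E|\xi_i|^4$. So \eqref{main} contains the isotropic bound of \cite{FSWW}, up to the constant.
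\end{remark}

\begin{remark}
We do not prove \eqref{main} for non-gradient or superlinear drifts. There our substitute is \eqref{four}, whose constant depends on $d$. We also do not claim that the dependence on $\kappa$ is optimal.
\end{remark}

\section{Stein's method and the proofs of Theorems \ref{t:W2} and \ref{t:W1}}

We may assume that the right-hand side of the bound being proved is finite. Let $B$ be a standard Brownian motion independent of $(W,W')$, and put
\[
Y_t=W+B_t,\quad \nu_t=\nu*N(0,tI_d),\quad \mu_t=\mu*N(0,tI_d),\quad \cH_t=\cH(\nu_t|\mu_t),\quad \cI_t=\cI(\nu_t|\mu_t).
\]
The first estimate is proved in Sections 5 and 6.

\begin{theorem}\label{t:heat}
Let the hypotheses of Theorem \ref{t:W2} hold with $L=1$, and put $\e=\beta+\|R_1\|_2+\|R_2\|_2$. There is an absolute constant $t_0\in(0,1/8]$ such that
\[
\cI_{t_0}\le C\e^2,\qquad \Wa_2(\nu,\mu)\le C\{\Wa_2(\nu_{t_0},\mu_{t_0})+\e\}.
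\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:W2}]
Multiplying $W$ and $W'$ by $\sqrt L$ changes $(L,\alpha,\lambda,R_1,R_2)$ into $(1,\alpha/L,L\lambda,R_1/\sqrt L,R_2)$. So we may take $L=1$. Inverse log-Sobolev constants add under convolution \cite{Ch04}, so $\cH_t\le\frac12(\alpha^{-1}+t)\cI_t$. The Otto--Villani theorem \cite{OV} gives $\Wa_2^2(\nu_t,\mu_t)\le2(\alpha^{-1}+t)\cH_t$. Thus $\Wa_2(\nu_{t_0},\mu_{t_0})\le\kappa\,\cI_{t_0}^{1/2}$, and Theorem \ref{t:heat} gives \eqref{main}.
\end{proof}

The second estimate concerns the Stein equation
\begin{equation}\label{stein}
\cA f:=\Delta f+\la g,\nabla f\ra=h-\mu(h).
\end{equation}
The Hessian of $f$ need not be Lipschitz, as an example of Rai\v c shows (see \cite{GMS}). It is, however, nearly affine at each scale. The proof is in Section 7.

\begin{theorem}\label{t:reg}
Let Assumption \ref{a:2} hold. Let $h$ be smooth and $1$-Lipschitz, with bounded second and third derivatives. Then \eqref{stein} has a solution $f\in C^2$ with $|\nabla f|\le C_\theta$ and $|\la\nabla^2f,A\ra|\le C_\theta N(A)$ for every matrix $A$. There are also $3$-tensor fields $G_r$, $0<r\le1$, with $G_1=0$, such that for all $x,y,z\in\R^d$ and $\tau\in[0,1]$,
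\begin{gather}
\|\nabla^2f(x+\tau z)-\nabla^2f(x)-\tau G_{|z|\wedge1}(x)z\|_\op\le C_\theta|z|,\label{G1}\\
\|G_r(x)-G_{r'}(y)\|_\op\le C_\theta\{|\log(r/r')|+(|x-y|/r)^{1/2}\},\label{G2}\\
\textstyle\int|G_r|^2d\mu\le C_g.\label{G3}
\end{gather}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:W1}]
By mollification and Kantorovich duality, it suffices to bound $\E h(W)-\mu(h)$ for $h$ as in Theorem \ref{t:reg}. By \eqref{pair} and \eqref{stein},
\[
|\E h(W)-\mu(h)|\le C_\theta R+|\Xi|,\qquad \Xi=\lambda^{-1}\E\big[\la\delta,\nabla f(W)\ra+\tfrac12\nabla^2f(W)[\delta,\delta]\big].
\]
If the pair is exchangeable, we symmetrize as in \cite{FK22}. We have $\E\la\delta,\nabla f(W)+\nabla f(W')\ra=0$ and $\E\nabla^2f(W)[\delta,\delta]=\E\nabla^2f(W')[\delta,\delta]$. Therefore
\[
\Xi=\frac1{2\lambda}\E\Big(\frac{\nabla^2f(W)+\nabla^2f(W')}2-\int_0^1\nabla^2f(W+\tau\delta)\,d\tau\Big)[\delta,\delta].
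\]
The bracket is the error of the trapezoidal rule, which vanishes on affine functions of $\tau$. By \eqref{G1} its operator norm is at most $C_\theta|\delta|$. This proves \eqref{exch}.

In general, $\E f(W')=\E f(W)$ gives $\Xi=-\lambda^{-1}\E\Rem_f(W,\delta)$, and \eqref{G1} gives
\begin{equation}\label{rem}
|\Rem_f(x,z)|\le|z|^3\{C_\theta+\|G_{|z|\wedge1}(x)\|_\op\}.
\end{equation}
Now \eqref{G2} with $r'=1$ and $y=x$ proves \eqref{withlog}.

For \eqref{four}, note that also $|\Rem_f(x,z)|\le C_\theta|z|^2$. Let $\Omega_0=\{\tr R_2\le d\}$. The variable $\lambda^{-1}\E[|\delta|^2|W]=2d+2\tr R_2$ is at most $4d$ on $\Omega_0$, and at most $4\sqrt d\,|R_2|$ off $\Omega_0$. So the complement of $\Omega_0$ contributes at most $C_gR$ to $\Xi$, and \eqref{four} follows if $\beta\ge1$. The case $\beta=0$ is trivial. For $0<\beta<1$, \eqref{rem} and \eqref{G2} give
\[
|\Rem_f(x,z)|\le C_\theta(\beta|z|^2+|z|^4/\beta)+|z|^3|G_\beta(x)|.
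\]
By the Cauchy--Schwarz inequality, $\Omega_0$ contributes at most $C_g\beta(1+\|G_\beta(W)\|_2)$. Couple $W$ with $V\sim\mu$ so that $\E|W-V|=\Wa_1:=\Wa_1(\nu,\mu)<\infty$. Then \eqref{G2} and \eqref{G3} give $\|G_\beta(W)\|_2\le C_g(1+\sqrt{\Wa_1/\beta})$. Taking the supremum over $h$, we get $\Wa_1\le C_g(R+\beta+\sqrt{\beta\Wa_1})$, which implies \eqref{four}.
\end{proof}

\section{An application: the Langevin algorithm with non-Gaussian noise}

Consider the Markov chain with step size $s>0$ that moves from $W$ to
\[
W'=W+sg(W)+\sqrt{2s}\,Z,\qquad \E[Z|W]=0,\quad \E[ZZ\T|W]=I_d.
\]
The law of $Z$ may be discrete, may be skewed, and may depend on $W$.

\begin{theorem}
Let Assumption \ref{a:1} hold and let $s\le1/L$. Suppose that $W$ has an invariant law $\nu^{(s)}$ with a finite second moment. Then
\[
\Wa_2(\nu^{(s)},\mu)\le C\kappa\big\{(s\,\E|Z|^4)^{1/2}+sL^{-1/2}(\E|g(W)|^4)^{1/2}\big\}.
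\]
\end{theorem}

\begin{remark}
If $\E|Z|^4=O(d^2)$ and $\E|g(W)|^4$ stays bounded as $s\to0$, the leading term has order $d\sqrt s$. The bound of \cite{FSX} has order $d^{3/2}\sqrt s\,|\log s|$ in $\Wa_1$. For related $\Wa_2$ bounds under further regularity assumptions, see \cite{CBJ}. For Gaussian noise and strongly convex $U$, the bias is known to be $O(s)$; see \cite{PW}.
\end{remark}

\begin{proof}
Apply Theorem \ref{t:W2} with $\lambda=s$, $R_1=0$ and $R_2=\frac s2g(W)g(W)\T$. Here $\beta^2\le32s\,\E|Z|^4+8s^3\E|g(W)|^4$ and $s^{3/2}\le sL^{-1/2}$.
\end{proof}

\section{Preliminary: time reversal of the heat flow}

In Sections 5 and 6 the hypotheses of Theorem \ref{t:heat} are in force, and all times are at most $1/2$. We identify $\nu_t,\mu_t$ with their smooth positive densities and put
\[
\sigma_t=\nabla\log\nu_t,\qquad b_t=\nabla\log\mu_t,\qquad u_t=\sigma_t-b_t,\qquad \Phi(t)=\int_0^tq\,\cI_q\,dq.
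\]
We have $\sigma_t(Y_t)=-\E[B_t|Y_t]/t$. The spatial derivatives of $\sigma_t$ at $Y_t$ are polynomials in conditional moments of $B_t$. So they have moments of all orders, locally uniformly in $t>0$. The same holds for $y\mapsto\E[\xi|Y_t=y]$ when $\xi$ is a bounded function of $W$. This justifies the integrations by parts and the martingale properties used below.

Let $\mu_{t,y}$ be the probability measure with density proportional to $e^{-U(x)-|x-y|^2/(2t)}$. Then $b_t(y)=\int g\,d\mu_{t,y}$ and $\nabla b_t(y)=t^{-2}\operatorname{Cov}(\mu_{t,y})-t^{-1}I_d$. By the Cram\'er--Rao and Brascamp--Lieb inequalities, the eigenvalues of this covariance lie in $[t/(1+t),t/(1-t)]$. Hence
\begin{equation}\label{lipb}
\|\nabla b_t\|_\op\le2 .
\end{equation}
It follows that $\cI_t\le2d/t+O(1)$ as $t\to0$. So $\Phi$ is finite and $t^2\cI_t\to0$.

By time reversal \cite{HP}, there is a Brownian motion $\bar B$, running backward in time and adapted to $\sigma(Y_q:q\ge r)$, such that $Y_r=Y_t+\int_r^t\sigma_q(Y_q)dq+\bar B_r-\bar B_t$ for $0\le r\le t$. For $r>0$, It\^o's formula reads
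\begin{equation}\label{ito}
\phi_r(Y_r)=\phi_t(Y_t)+\int_r^t\cD\phi_q(Y_q)\,dq+\int_r^t\nabla\phi_q(Y_q)\,d\bar B_q,\qquad \cD=-\partial_q+\tfrac12\Delta+\la\sigma_q,\nabla\ra,
\end{equation}
where the last integral is a backward It\^o integral. Consequently,
\begin{equation}\label{energy}
-\frac d{dq}\E|\phi_q(Y_q)|^2=\E|\nabla\phi_q(Y_q)|^2+2\E\la\phi_q,\cD\phi_q\ra(Y_q).
\end{equation}
The heat equation gives $\cD\log(\nu_q/\mu_q)=\frac12|u_q|^2$ and $\cD u_q=-(\nabla b_q)u_q$; compare \cite{CCSW,CDG}. The first identity yields
\begin{equation}\label{bruijn}
D_t:=\cH_t-\cH_{2t}=\frac12\int_t^{2t}\cI_q\,dq.
\end{equation}

Given $X_t$ independent of $(\bar B_r-\bar B_t)_{r\le t}$, let $X$ solve
\[
X_r=X_t+\int_r^tb_q(X_q)\,dq+\bar B_r-\bar B_t,\qquad 0\le r\le t .
\]
This is the reversed heat flow of $\mu$. Its transition kernel sends $\mu_t$ to $\mu_r$, and $\E[g(X_0)|X_t]=b_t(X_t)$. By \eqref{lipb} and Gronwall's inequality,
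\begin{equation}\label{gron}
\|Y_r-X_r\|_2\le e^{2(t-r)}\Big\{\|Y_t-X_t\|_2+\sup_{r\le r'\le t}\Big\|\int_{r'}^tu_q(Y_q)\,dq\Big\|_2\Big\}.
\end{equation}

\begin{lemma}\label{l:flow}
For $0<t\le1/2$,
\begin{gather}
t^2\cI_t+\int_0^tq^2\|\nabla u_q(Y_q)\|_2^2\,dq\le4\Phi(t),\label{f1}\\
\|\E[g(W)|Y_t]-b_t(Y_t)\|_2\le C\Phi(t)^{1/2},\label{f2}\\
\Wa_2(\nu,\mu)\le C\{\Wa_2(\nu_t,\mu_t)+\Phi(t)^{1/2}\}.\label{f3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{energy} and \eqref{lipb}, $\cI_q'\le4\cI_q-\|\nabla u_q(Y_q)\|_2^2$. Thus $(q^2\cI_q)'+q^2\|\nabla u_q(Y_q)\|_2^2\le4q\cI_q$, and integration gives \eqref{f1}. Next, \eqref{ito} with $\phi_q=qu_q$ gives
\[
\int_r^tu_q(Y_q)dq=tu_t(Y_t)-ru_r(Y_r)-\int_r^tq(\nabla b_q\,u_q)(Y_q)dq+\int_r^tq\nabla u_q(Y_q)\,d\bar B_q .
\]
By \eqref{f1}, \eqref{lipb}, the Cauchy--Schwarz inequality and It\^o's isometry, the $L^2$ norm of this expression is at most $7\Phi(t)^{1/2}$. So \eqref{gron} gives $\|W-X_0\|_2\le C\{\|Y_t-X_t\|_2+\Phi(t)^{1/2}\}$.

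For \eqref{f2}, take $X_t=Y_t$ and use that $g$ is $1$-Lipschitz. For \eqref{f3}, take $X_t\sim\mu_t$ optimally coupled with $Y_t$, and conditionally independent of everything else given $Y_t$.
\end{proof}

The next lemma detects the entropy decrement $D_t$ with a test function whose Hessian is bounded above.

\begin{lemma}\label{l:test}
For $0<t\le1/8$ there is $\psi:\R^d\to\R$ such that $|y|^2/2-\psi(y)$ is convex and
\[
\|\nabla\psi(Y_t)\|_2^2\le4tD_t,\qquad D_t\le2\,\E\la u_t,\nabla\psi\ra(Y_t).
\]
\end{lemma}

\begin{proof}
Start $X$ from $X_{2t}=Y_{2t}$, and let $\pi$ be the law of $X_t$. The same kernel sends $\nu_{2t}$ to $\pi$ and $\mu_{2t}$ to $\mu_t$, so $\cH(\pi|\mu_t)\le\cH_{2t}$. By \eqref{gron} and \eqref{bruijn},
\[
\Wa_2^2(\nu_t,\pi)\le e^{4t}\Big(\int_t^{2t}\cI_q^{1/2}dq\Big)^2\le4tD_t .
\]
Let $\nabla\varphi$ be the Brenier map from $\nu_t$ to $\pi$, and put $\psi=|y|^2/2-\varphi$. The convex function $\varphi$ is finite everywhere because $\nu_t$ has full support. Also $\|\nabla\psi(Y_t)\|_2=\Wa_2(\nu_t,\pi)$.

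Since $-\nabla^2\log\mu_t\succeq-2I_d$, the functional $\cH(\cdot|\mu_t)$ is $(-2)$-convex along optimal transport. As $\cH_t$ and $\cI_t$ are finite, its tangent inequality (\cite{CE}; see \cite[Sections 10.1 and 10.4]{AGS}) applies and states that
\[
\cH(\pi|\mu_t)\ge\cH_t+\E\la u_t(Y_t),\nabla\varphi(Y_t)-Y_t\ra-\Wa_2^2(\nu_t,\pi).
\]
Thus $D_t\le\E\la u_t,\nabla\psi\ra(Y_t)+4tD_t$, and $4t\le1/2$.
\end{proof}

\section{The proof of Theorem \ref{t:heat}}

Write $\M[\xi]=\lambda^{-1}\E[\xi|W]$. For $t>0$ put
\[
a=(|\delta|^2/t)\wedge1,\qquad \chi=(1-a^2)^2,\qquad j_t=\lambda^{-1}\E[a^2|\delta|^2].
\]
Then $0\le1-\chi\le2a^2$, and $\chi=0$ unless $|\delta|^2<t$. Since $\int_0^\infty a^2dt=2|\delta|^2$,
\begin{equation}\label{jint}
\int_0^\infty j_t\,dt=2\beta^2 .
\end{equation}
Let $\Pi=\Pi(W)$ be the orthogonal projection onto the eigenspaces of $R_2$ with eigenvalue at most $1$, and put $\Pi^\perp=I_d-\Pi$. Define
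\[
Q_t=\M[a\,\delta\delta\T],\qquad \bar Q_t=\Pi Q_t\Pi,\qquad T_t=\M[\chi\,(\Pi\delta)^{\otimes3}],\qquad A_t=t^{-1}\E[T_tB_t|Y_t].
\]

\begin{lemma}\label{l:tens}
For $t>0$, $k\ge4$ and $v\in\R^d$,
\begin{gather}
\|Q_t\|_2\le2j_t^{1/2}+2\|R_2\|_2,\qquad |\M[\chi\delta^{\otimes k}]|\le t^{k/2-1}|Q_t|,\label{m1}\\
|\M[\chi\delta^{\otimes3}]-T_t|^2\le112\,t|R_2|^2,\label{m2}\\
|T_tv|^2\le4t\la v,\bar Q_tv\ra\le16t|v|^2,\qquad \|\bar Q_t\|_2\le2j_t^{1/2},\qquad \|T_t\|_2\le2\beta.\label{m3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\hat\delta$ be a conditionally independent copy of $\delta$ given $W$, with corresponding $\hat a,\hat\chi$. Write $\M_2[\xi]=\lambda^{-2}\E[\xi|W]$. Using $2a\hat a\le a^2+\hat a^2$ and $0\preceq\M[a^2\delta\delta\T]\preceq Q_t$, we get
\[
|Q_t|^2=\M_2[a\hat a\la\delta,\hat\delta\ra^2]\le2\la\M[a^2\delta\delta\T],I_d+R_2\ra\le2\M[a^2|\delta|^2]+2|Q_t||R_2|.
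\]
So $|Q_t|^2\le4\M[a^2|\delta|^2]+4|R_2|^2$. For $k\ge4$ we have $\chi\hat\chi|\la\delta,\hat\delta\ra|^k\le t^{k-2}a\hat a\la\delta,\hat\delta\ra^2$. These two facts give \eqref{m1}.

Put $p=\la\Pi\delta,\Pi\hat\delta\ra$ and $p'=\la\Pi^\perp\delta,\Pi^\perp\hat\delta\ra$. We have $\Pi\M[\delta\delta\T]\Pi\preceq4I_d$, and hence
\begin{equation}\label{bessel}
\M_2[\xi p^2]\le4\M[\xi|\delta|^2]\quad\text{for every function $\xi\ge0$ of $(W,\delta)$.}
\end{equation}
An eigenvalue $r>1$ of $R_2$ satisfies $2(1+r)\le4r\le4r^2$. Therefore $\M_2[p'^2]\le16|R_2|^2$ and $\M[|\Pi^\perp\delta|^2]\le4|R_2|^2$. The left side of \eqref{m2} equals
\[
\M_2\big[\chi\hat\chi\{(p+p')^3-p^3\}\big]\le3\M_2[\chi\hat\chi p^2|p'|]+4t\,\M_2[p'^2].
\]
Since $2|p'|\le|\Pi^\perp\delta|^2+|\Pi^\perp\hat\delta|^2$, symmetry and \eqref{bessel} bound the first term by $12t\,\M[|\Pi^\perp\delta|^2]$. This proves \eqref{m2}.

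By the same symmetrization and \eqref{bessel},
\[
|T_tv|^2=\M_2[\chi\hat\chi p^2\la v,\Pi\delta\ra\la v,\Pi\hat\delta\ra]\le4\M[\chi|\delta|^2\la v,\Pi\delta\ra^2]\le4t\la v,\bar Q_tv\ra,
\]
and $|\bar Q_t|^2=\M_2[a\hat ap^2]\le4\M[a^2|\delta|^2]$. Finally, $\bar Q_t\preceq4I_d$ and $|T_t|^2\le4t\tr\bar Q_t\le4\M[|\delta|^4]$.
\end{proof}

\begin{lemma}\label{l:pair}
Let $0<t\le1/4$. Suppose that $\varphi=|y|^2/2-\psi$ is convex and $\omega:=\|\nabla\psi(Y_{2t})\|_2<\infty$. Then
\[
\E\la u_{2t},\nabla\psi\ra(Y_{2t})\le j_t+C\omega\Big\{\Phi(2t)^{1/2}+\|R_1\|_2+\frac{\|R_2\|_2+j_t^{1/2}+\|A_t\|_2}{\sqrt t}\Big\}.
\]
\end{lemma}

\begin{proof}
The Moreau envelopes of $\varphi$ are convex and have Lipschitz gradients. These gradients are dominated by $|\nabla\varphi|$ and converge to $\nabla\varphi$ almost everywhere. So we may assume that $\nabla\psi$ is Lipschitz.

Put $f(x)=\E\psi(x+B_{2t})$ and $w(x)^2=\E|\nabla\psi(x+B_{2t})|^2$, so that $\|w(W)\|_2=\omega$. The function $f$ is entire, has bounded Hessian, and satisfies $\nabla^2f\preceq I_d$. Parseval's identity for Hermite polynomials reads $\sum_{k\ge0}(2t)^k|\nabla^{k+1}f|^2/k!=w^2$. Hence
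\begin{equation}\label{herm}
|\nabla^kf|\le\sqrt{(k-1)!}\;t^{-(k-1)/2}w,\qquad k\ge1 .
\end{equation}
Integration by parts gives
\[
\E\la u_{2t},\nabla\psi\ra(Y_{2t})=-\E\cA f(W)+\E\big\la\E[g(W)|Y_{2t}]-b_{2t}(Y_{2t}),\nabla\psi(Y_{2t})\big\ra .
\]
By \eqref{f2}, the last term is at most $C\omega\Phi(2t)^{1/2}$. Since $\E f(W')=\E f(W)$,
\[
-\E\cA f(W)=\E\la R_1,\nabla f(W)\ra+\E\la R_2,\nabla^2f(W)\ra+\E\,\M[\Rem_f(W,\delta)].
\]
By \eqref{herm}, the first two terms sum to at most $\omega(\|R_1\|_2+t^{-1/2}\|R_2\|_2)$. We split the third using $\chi$, and evaluate $w$ and the derivatives of $f$ at $W$.

For the long jumps, $\nabla^2f\preceq I_d$ gives $\Rem_f(W,\delta)\le\frac12|\delta|^2-\frac12\nabla^2f[\delta,\delta]$. Also $0\preceq\M[(1-\chi)\delta\delta\T]\preceq2Q_t$. Therefore
\[
\M[(1-\chi)\Rem_f(W,\delta)]\le\M[a^2|\delta|^2]+t^{-1/2}w|Q_t|.
\]
For the short jumps, Taylor's series together with \eqref{herm}, \eqref{m1} and \eqref{m2} gives
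\[
\M[\chi\Rem_f(W,\delta)]=\sum_{k\ge3}\frac{\la\M[\chi\delta^{\otimes k}],\nabla^kf\ra}{k!}\le\frac16\la T_t,\nabla^3f\ra+Ct^{-1/2}w(|R_2|+|Q_t|).
\]
The series is dominated by $Ct^{-1/2}w|\delta|^2$ on $\{\chi>0\}$, which justifies the interchange.

It remains to bound $\E\la T_t,\nabla^3f(W)\ra$. Put $f_1(y)=\E\psi(y+B_t)$, so that $f(x)=\E f_1(x+B_t)$. Gaussian integration by parts gives $\nabla^3f(x)=t^{-1}\E[\nabla^2f_1(x+B_t)\otimes B_t]$. Parseval's identity gives $\|\nabla^2f_1(Y_t)\|_2\le t^{-1/2}\omega$. Hence
\[
\E\la T_t,\nabla^3f(W)\ra=\E\la A_t,\nabla^2f_1(Y_t)\ra\le t^{-1/2}\omega\|A_t\|_2 .
\]
Collecting the terms and using \eqref{m1} finishes the proof.
\end{proof}

The obvious bound $\|A_t\|_2^2\le4\beta^2/t$ would produce a logarithm on integration. The following square-function estimate avoids it.

\begin{lemma}\label{l:sq}
For $0<t_1\le1/2$, we have $\int_0^{t_1}\|A_t\|_2^2\,dt\le C\beta^2+C\beta\,\Phi(t_1)^{1/2}$.
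\end{lemma}

\begin{proof}
Let $\tau_t(y)=\E[T_t|Y_t=y]$. By \eqref{m3} and Jensen's inequality,
\begin{equation}\label{tau}
\|\tau_t\|_\op\le4\sqrt t,\qquad \|\tau_t(Y_t)\|_2\le2\beta,\qquad \|\Gamma_t\|_2\le8t\,j_t^{1/2}.
\end{equation}
Here $\Gamma_t\succeq0$ is the matrix with $\la v,\Gamma_tv\ra=|\tau_t(Y_t)v|^2$, and we used $\Gamma_t\preceq4t\,\E[\bar Q_t|Y_t]$.

Differentiating the Gaussian kernel shows that $(A_t)_{ij}=-(\operatorname{div}V+\la V,\sigma_t\ra)(Y_t)$, where $V_k=(\tau_t)_{ijk}$. Two integrations by parts against $\nu_t$ give
\[
\int(\operatorname{div}V+\la V,\sigma_t\ra)^2d\nu_t=\int\Big(\sum_{k,l}\partial_kV_l\,\partial_lV_k-\la V,(\nabla\sigma_t)V\ra\Big)d\nu_t .
\]
Sum over $i,j$, and use $-\nabla\sigma_t\preceq2I_d-\nabla u_t$ and \eqref{tau}. This yields
\begin{equation}\label{iso}
\|A_t\|_2^2\le\|\nabla\tau_t(Y_t)\|_2^2+8\beta^2+8t\|\nabla u_t(Y_t)\|_2\,j_t^{1/2}.
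\end{equation}
By \eqref{f1} and \eqref{jint}, the integral of the last term over $(0,t_1)$ is at most $C\beta\Phi(t_1)^{1/2}$.

For the first term, note that $T_t$ is $C^1$ in $t$, with derivative $\dot T_t=\M[\partial_t\chi\,(\Pi\delta)^{\otimes3}]$, and that
\[
0\le\partial_t\chi\le4|\delta|^4t^{-3}1_{\{|\delta|^2<t\}},\qquad \int_0^\infty\sqrt t\,\partial_t\chi\,dt\le\tfrac83|\delta|.
\]
For fixed $r$, the function $\nu_t(y)\E[T_r|Y_t=y]$ solves the heat equation in $(t,y)$. Hence $\cD\tau_t(y)=-\E[\dot T_t|Y_t=y]$. By \eqref{tau}, $|\la\tau_t(Y_t),\dot T_t\ra|\le4\sqrt t\,\M[|\delta|^3\partial_t\chi]$. Now \eqref{energy} gives, for $0<r<t_1$,
\[
\int_r^{t_1}\|\nabla\tau_t(Y_t)\|_2^2\,dt\le\|\tau_r(Y_r)\|_2^2+2\int_r^{t_1}\E\la\tau_t(Y_t),\dot T_t\ra\,dt\le4\beta^2+\tfrac{64}3\beta^2 .
\]
Let $r\to0$ and insert this in the integral of \eqref{iso}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:heat}]
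Let $t\le t_1\le1/16$. Apply Lemma \ref{l:pair} to the function that Lemma \ref{l:test} provides at time $2t$. Then $\omega^2\le8tD_{2t}$, and Young's inequality gives
\[
D_{2t}\le C\big\{t\Phi(2t)+t\|R_1\|_2^2+\|R_2\|_2^2+j_t+\|A_t\|_2^2\big\}.
\]
By \eqref{bruijn} and Fubini's theorem, $\int_0^{t_1}D_{2t}\,dt\ge\Phi(2t_1)/8$. So \eqref{jint} and Lemma \ref{l:sq} give
\[
\Phi(2t_1)\le C_1\big\{t_1^2\Phi(2t_1)+\e^2+\e\,\Phi(2t_1)^{1/2}\big\},
\]
where $C_1$ is absolute and does not depend on $t_1$. Fix $t_1$ with $C_1t_1^2\le1/2$ and put $t_0=2t_1$. As $\Phi(t_0)$ is finite, we obtain $\Phi(t_0)\le C\e^2$. The theorem follows from \eqref{f1} and \eqref{f3}.
\end{proof}

\section{The proof of Theorem \ref{t:reg}}

In this section $X_t$ solves \eqref{sde} with $X_0=x$, and $P_t$ is its semigroup, acting on tensor fields componentwise. We write $\|G\|_\infty=\sup_x\|G(x)\|_\op$. The Jacobian $J_t=\nabla_xX_t$ solves $\dot J_t=\nabla g(X_t)J_t$, so $\|J_t\|_\op\le e^{-\theta_0t}$. Hence
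\[
f=-\int_0^\infty(P_th-\mu(h))\,dt
\]
is well defined and $C^1$, with $\nabla f=-\int_0^\infty\E[J_t\T\nabla h(X_t)]\,dt$ and $|\nabla f|\le1/\theta_0$.

We use Bismut's formula as in \cite[Section 5]{FSX}. Fix $t$ and $v$. Let $D_V$ be the derivative with respect to the Brownian path in the direction $V_q=(\sqrt2\,t)^{-1}\int_0^qJ_rv\,dr$. Then $D_VX_q=(q/t)J_qv$ for $q\le t$. For a differentiable functional $\Psi$ with $\Psi,D_V\Psi\in L^2$,
\begin{equation}\label{bis}
\E[D_V\Psi]=\E[\Psi\,\mathcal N],\qquad \mathcal N=\frac1{\sqrt2\,t}\int_0^t\la J_qv,dB_q\ra,\qquad \|\mathcal N\|_2\le\frac{|v|}{\sqrt{2t}}.
\end{equation}
In particular, if $\phi$ is bounded and continuous, then $P_t\phi\in C^1$ and
\begin{equation}\label{bel}
|\nabla P_t\phi|^2\le P_t(\phi^2)/(2t).
\end{equation}

\begin{lemma}\label{l:dec}
We can write $\nabla f=\int_0^1F_t\,dt$, with $F_t\in C^2$ and $\nabla^2F_t=S_t+E_t$, in such a way that
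\[
t^{1/2}\|\nabla F_t\|_\infty+t\|S_t\|_\infty+t^{3/2}\Lip(S_t)+t^{1/2}\|E_t\|_\infty\le C_\theta .
\]
Here $\Lip$ refers to the operator norm. In case (a), we also have $|\nabla F_t|\le C_\theta t^{-1/2}$.
\end{lemma}

\begin{proof}
\emph{Case (a).} By the Markov property, $J_t\T\nabla f(X_t)-\int_0^tJ_q\T\nabla h(X_q)dq$ is a martingale. Integrate $(J_t\T)^{-1}$ against it over $[0,1]$ and take expectations. This gives
\[
\nabla f=P_1\nabla f+\int_0^1P_tF\,dt,\qquad F=(\nabla g)\T\nabla f-\nabla h,\qquad |F|\le C_\theta .
\]
Put $F_t=P_tF+P_1\nabla f$. Summing \eqref{bel} over components gives $|\nabla F_t|\le C_\theta t^{-1/2}$.

We have $J_t=I_d+\int_0^tJ_tJ_q^{-1}\nabla g(X_q)dq$. With the Markov property, this shows that for bounded continuous $G$,
\[
\nabla P_{2t}G=P_t\nabla P_tG+\cR_tG,\qquad \cR_tG=\int_0^tP_q\big((\nabla g)\T\nabla P_{2t-q}G\big)\,dq,
\]
componentwise. By \eqref{bel}, $\|\cR_tG\|_\infty\le C_\theta\sqrt t\,\|G\|_\infty$ and $\|\nabla\cR_tG\|_\infty\le C_\theta\|G\|_\infty$. Take $G=\nabla P_{2t}F$, so that $\|G\|_\infty\le C_\theta t^{-1/2}$. Applying the identity twice gives
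\[
\nabla^2P_{4t}F=P_t\nabla P_tG+\cR_tG+\nabla\cR_{2t}F.
\]
By \eqref{bel}, the first term has norm at most $C_\theta/t$ and Lipschitz constant at most $C_\theta t^{-3/2}$. We take it as $S_{4t}$. The other two terms are bounded by $C_\theta$. The same computation bounds $\nabla^2P_1\nabla f$, which we include in $E_{4t}$.

\emph{Case (b).} Each of $\nabla_x^2X_q$, $\nabla_x^3X_q$ and $D_VJ_q$ (for $|v|=1$), evaluated on unit vectors, solves an equation $\dot\zeta=\nabla g(X_q)\zeta+\eta$ with $\zeta_0=0$. Taking them in this order, the forcing satisfies $|\eta_q|\le C_\theta m(X_q)$. Since $\int_0^tm(X_q)\exp(-\int_q^tm(X_r)dr)\,dq\le1$, all three are bounded by $C_\theta$.

For a $k$-tensor field $G$ with $k\le3$, define
\[
\mathbf P_tG(x)[v_1,\dots,v_k]=\E\,G(X_t)[J_tv_1,\dots,J_tv_k].
\]
For smooth $G$, the derivatives $\nabla_v$ and $D_V$ of the integrand differ by at most $C_\theta\|G\|_\infty|v|\prod_i|v_i|$, because $D_VX_t=J_tv$. By \eqref{bis}, and by approximation for bounded continuous $G$,
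\begin{equation}\label{tb}
\Lip(\mathbf P_tG)\le C_\theta t^{-1/2}\|G\|_\infty,\qquad t\le1.
\end{equation}
Since $\nabla P_th=\mathbf P_t\nabla h$, this gives $\|\nabla^2P_th\|_\infty\le C_\theta t^{-1/2}$. Now apply the chain rule to $P_{2t}h=P_t(P_th)$. The difference $\nabla^2P_{2t}h-\mathbf P_t\nabla^2P_th$ equals $\E\la\nabla P_th(X_t),\nabla_x^2X_t\ra$, whose Lipschitz constant is at most $C_\theta t^{-1/2}$. With \eqref{tb}, we obtain $\|\nabla^3P_{2t}h\|_\infty\le C_\theta/t$. The chain rule also gives
\[
\|\nabla^3P_{2t}h-\mathbf P_t\nabla^3P_th\|_\infty\le C_\theta t^{-1/2}.
\]
For $q\ge1$, write $P_qh=P_1(P_{q-1}h)$. This shows that the first three derivatives of $P_qh$ are bounded by $C_\theta e^{-\theta_0q}$. So we may take $F_t=-\nabla P_th-\int_1^\infty\nabla P_qh\,dq$ and $S_t=-\mathbf P_{t/2}\nabla^3P_{t/2}h$, using \eqref{tb} once more for $\Lip(S_t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:reg}]
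Lemma \ref{l:dec} shows that $f\in C^2$ and gives the bound on $\nabla^2f=\int_0^1\nabla F_t\,dt$. Since $P_tf-f=\int_0^t(P_qh-\mu(h))dq$, It\^o's formula shows that $f$ solves \eqref{stein}.

Put $G_r=\int_{r^2}^1S_t\,dt$. For \eqref{G1}, let $r=|z|\wedge1$. The range $t\le r^2$ contributes at most $C_\theta r$. For $t>r^2$,
\[
\|\nabla F_t(x+\tau z)-\nabla F_t(x)-\tau S_t(x)z\|_\op\le C_\theta(|z|^2t^{-3/2}+|z|t^{-1/2}),
\]
and the integral of this over $(r^2,1)$ is at most $C_\theta|z|$. The bound \eqref{G2} follows from $\|S_t\|_\infty\le C_\theta/t$ and $\|S_t(x)-S_t(y)\|_\op\le C_\theta|x-y|^{1/2}t^{-5/4}$.

For \eqref{G3}, note that $g$ and $\nabla g$ grow at most polynomially. So $\Delta\partial_if=\partial_i(h-\la g,\nabla f\ra)$ is bounded by $C_g(1+|x|)^k$ for some $k=k(g)$. The interior $W^{2,2}$ estimate for the Laplacian gives $\|\nabla^3f\|_{L^2(B(y,2))}\le C_g(1+|y|)^k$. By \eqref{G1}, $G_re_i$ is within $C_\theta$ of the difference quotient $r^{-1}(\nabla^2f(\cdot+re_i)-\nabla^2f)$. Hence $\|G_r\|_{L^2(B(y,1))}\le C_g(1+|y|)^k$, uniformly in $r$.

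Strong monotonicity of $g$ implies that $\mu$ has moments of all orders. For a drift of polynomial growth, its density then decays faster than any power of $|x|$ \cite[Section 3.3]{BKRS}. Summing over a lattice of balls gives \eqref{G3}.
\end{proof}

\appendix
\section{The proof of Theorem \ref{t:ex}}

Let $k,n\ge2$ be integers, and put $\epsilon=1/k$ and $\eta=\epsilon/n$. On the finite set $\{x\in(\eta\mathbb Z)^d:\max_i|x_i|\le2/\eta\}$, consider the Ehrenfest jump rates
\[
x\to x\pm\eta e_i\quad\text{at rate}\quad \eta^{-2}\mp x_i/(2\eta).
\]
They give drift $-x$ and second moment $2I_d$, and the total rate is $2d/\eta^2$. Let $\mathcal Q$ be the generator and put $\lambda=\eta^2/(2d)$. Let $(W,W')$ be a stationary step of the kernel $\mathrm{Id}+\lambda\mathcal Q$. This pair is exchangeable, with $R_1=R_2=0$ and $\beta^2=2d\eta^2$. For a standard normal variable $Z$,
\[
\Wa_2^2(\nu,\mu)\ge d\,\E\operatorname{dist}(Z,\eta\mathbb Z)^2\ge cd\eta^2 .
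\]
This proves (i).

For (ii), let $d\ge2$ and $O=\{x:x_1^2+x_2^2<\epsilon^2\}$. At the points of $O$, replace the rates in the first coordinate by
\[
x\to x\pm\eta e_1\ \text{ at rate }\ \frac1{2\eta^2}\mp\frac{x_1+1/\epsilon}{2\eta},\qquad x\to x+\epsilon e_1\ \text{ at rate }\ \epsilon^{-2}.
\]
These rates are nonnegative, the total rate does not increase, and the drift and second moment are unchanged. Define $(W,W')$ as before from any stationary law of the modified chain. Then $R_1=R_2=0$ and $|\delta|\le\epsilon$. With $p_n=\mathbb P(W\in O)$,
\begin{equation}\label{up}
\beta^2\le2d\eta^2+\epsilon^2p_n,\qquad \lambda^{-1}\E[|\delta|^3|\log|\delta||]\le2d\eta|\log\eta|+\epsilon|\log\epsilon|\,p_n .
\end{equation}
For fixed $k$, we have $\liminf_np_n>0$. Otherwise Theorem \ref{t:W2} would give $\nu\to\mu$ along a subsequence with $p_n\to0$, which is impossible because $O$ is open and $\mu(O)>0$.

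Write $y=(x_1,x_2)$. Fix a smooth function $\zeta(y)$ equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$, and put
\[
f(x)=\zeta(y)P(y)\ell(y),\qquad P=x_1^3-3x_1x_2^2,\qquad \ell=\log(|y|^2+\epsilon^2).
\]
We have $|\nabla^j\ell|\le C(|y|+\epsilon)^{-j}$ for $j=1,2,3$. Since $P$ is harmonic, $\Delta(P\ell)=2\la\nabla P,\nabla\ell\ra+P\Delta\ell$, and this has gradient bounded by $C$. The terms involving derivatives of $\zeta$, and the term $\la x,\nabla f\ra$, also have gradients bounded by $C$. Thus $\cA f$ is $C$-Lipschitz uniformly in $\epsilon$, and $\mu(\cA f)=0$.

For $|y|\le2\epsilon$, we have $\partial_1^3f=6\ell+O(1)=12\log\epsilon+O(1)$. So $\Rem_f(x,\epsilon e_1)=\epsilon^3(2\log\epsilon+O(1))$ on $O$, with an absolute $O(1)$. The jumps of length $\eta$ contribute $O_{\epsilon,d}(\eta)$ to $\lambda^{-1}\E\Rem_f(W,\delta)$. Therefore
\[
\E\cA f(W)=-\lambda^{-1}\E\Rem_f(W,\delta)=\epsilon p_n\big(2|\log\epsilon|+O(1)\big)+O_{\epsilon,d}(\eta).
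\]
Choose $k$ large, and then $n$ large. Then $C\,\Wa_1(\nu,\mu)\ge\E\cA f(W)\ge\epsilon|\log\epsilon|\,p_n$, while the second bound in \eqref{up} is at most $2\epsilon|\log\epsilon|\,p_n$. This proves the inequality in (ii). Since $|\log|\delta||\ge\log k$ whenever $\delta\ne0$, the ratio of $\Wa_1(\nu,\mu)$ to $\lambda^{-1}\E|\delta|^3$ is unbounded. \qed

\end{document}
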